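# Cost quantiles in the counting hierarchy: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haase, Kiefer and Lohrey proved that the cost problem for Markov chains, and the problem of counting the words of a DFA with a given Parikh image, lie in the counting hierarchy. Their proof uses the BEST theorem, Tutte's matrix-tree theorem, and uniform threshold circuits for iterated multiplication and division. We give a short proof that uses none of these. The numbers in question are coefficients of a matrix power, so their residues modulo large primes are given by one explicit sum. We then recover signs and bits from the residues by elementary arithmetic.

## 1. The theorem and its history

All numbers are written in binary. The counting hierarchy is $\mathsf{CH}=\mathsf P\cup\mathsf{PP}\cup\mathsf{PP}^{\mathsf{PP}}\cup\cdots$.

Let $\mathcal A$ be a deterministic finite automaton (DFA) over the alphabet $\{1,\dots,d\}$, where $d$ is part of the input. For $v\in\mathbb N^d$, let $N(\mathcal A,v)$ be the number of accepted words in which each letter $i$ occurs exactly $v_i$ times.

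A *cost chain* is a finite Markov chain with an initial state $q_0$ and a target state $t$. Each edge has a positive rational probability and a cost in $\mathbb N$; parallel edges are allowed. The target is reached almost surely, and its only outgoing edge is a loop of cost $0$. Let $K$ be the total cost of a run. A *cost formula* $\varphi$ is a Boolean combination of inequalities $x\le b$ with $b\in\mathbb N$. Put $\pi=\Pr(K\models\varphi)$.

**Theorem 1** (Haase, Kiefer and Lohrey [HKL16]). *The following problems are in* $\mathsf{CH}$.

- **Cost:** *given a cost chain, $\varphi$ and a rational $\tau\in[0,1]$, is $\pi\ge\tau$?*
- **BitCost:** *given a cost chain, $\varphi$ and $j\in\mathbb N$, is $\lfloor 2^j\pi\rfloor$ odd?*
- **PosParikh:** *given DFAs $\mathcal A,\mathcal A'$ and $v$, is $N(\mathcal A,v)>N(\mathcal A',v)$?*
- **BitParikh:** *given a DFA $\mathcal A$, $v$ and $j\in\mathbb N$, is $\lfloor N(\mathcal A,v)/2^j\rfloor$ odd?*

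### Previous work

Haase and Kiefer [HK15] showed that Cost is in PSPACE and is hard for PP and for PosSLP. The only proof of Theorem 1 that I know of is that of [HKL16]. The conference version [HKL17], which treats vector-valued costs, also uses the BEST theorem.

There are also general results on arithmetic circuits. BitSLP, which asks for a given bit of an integer computed by such a circuit, is in CH [ABKM09, ABD14]. Extensions to coefficients of polynomials appear in [KP07], in nonuniform form, and in [Mei26, §2.1]. Like [HKL16], these results build on the uniform threshold circuits of Hesse, Allender and Barrington [HAB02].

### What is new

The contribution is a simpler proof of all four parts of Theorem 1.

| Step | In [HKL16] | Here |
|---|---|---|
| Counting words | BEST and matrix-tree theorems, summed over Eulerian edge weightings | A coefficient of a matrix power (Lemma 3) |
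| Cost distribution | A further sum over Parikh vectors | The same lemma |
| Arithmetic in CH | Threshold circuits cited from [HAB02], simulated at exponential size | Modular arithmetic, proved in Section 4 |

Besides basic modular arithmetic, the proof uses two textbook facts. Rational matrices can be inverted in polynomial time, and the $i$-th prime is $O(i^2)$ by Chebyshev's bound. I do not optimise the level of the hierarchy. As a by-product, Section 5 reduces BitParikh to BitSLP, answering a question from the end of [HKL16, §5].

### Sources of the ideas

Transfer matrices are classical. So is extracting a coefficient by a sum over a finite field, which Kayal and Saha [KS10] used for circuits. Zero-cost edges are contracted as in [HKL16].

Proposition 2 below also follows from [HAB02], so a reader who grants the same black box as [HKL16] can skip Section 4. That section proves the proposition directly by streamlining three known devices: discrete logarithms [BCH86], approximation by fractions with disjoint sets of primes in their denominators [CDL01, HAB02], and searching for a scale at which a sign is visible [ABKM09, Mei26]. It is short for two reasons. We divide only by powers $D^n$. Also, modular powering, a main obstacle in [HAB02], is just repeated squaring in our setting.

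## 2. Easy numbers and modular numbers

Every quantity below is a function of the input and possibly of some indices, also written in binary. Call a function *easy* if it is computable in polynomial time with an oracle for a fixed language in CH. Easy numbers thus have polynomially many bits, and the easy predicates are exactly those in CH.

We use three standard closure rules, each a fixed number of times.

- **Composition.** A polynomial-time algorithm that calls a fixed finite set of easy functions computes an easy function.
- **Summation.** If $L$ and $f(i)$ are easy integers, so is $\sum_{0\le i<L}f(i)$. Indeed, for $f\ge0$ the sum counts the pairs $(i,y)$ with $0\le i<L$ and $0\le y<f(i)$. This count is found by binary search with an oracle one level higher in CH. For general $f$, treat the positive and negative parts separately.
- **Search.** Quantifying an easy predicate over $0\le i<L$ gives an easy predicate, and the first witness is easy. This follows by counting witnesses and using binary search.

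The index $i$ may encode a tuple of polynomial total length. Primality, for example, is easy by search.

The integers we care about have exponentially many bits. Call an integer $X$ *modular* if there is an easy integer $B\ge1$ such that

$$|X|<2^B,\qquad\text{and}\qquad X\bmod p\ \text{ is an easy function of the input and the prime } p>B .$$

The bound $B$ may always be increased. Sums, differences and products of two modular integers are modular: add the two bounds. If $a,e\ge0$ are easy, then $a^e$ is modular with bound $ae+1$, by repeated squaring.

**Proposition 2.** *Let $X$ be modular.*

*(a) If $X\ge0$, and $D\ge2$ and $n\ge0$ are easy integers, then the parity of $\lfloor X/D^n\rfloor$ is easy.*

*(b) The predicate $X\ge0$ is easy.*

We prove this in Section 4.

## 3. Proof of Theorem 1

For $k\in\mathbb N^d$, write $z^k=z_1^{k_1}\cdots z_d^{k_d}$, and write $[z^k]f$ for the coefficient of $z^k$ in $f$.

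**Lemma 3.** *Let $T$ be a square matrix over $\mathbb N[z_1,\dots,z_d]$, with entries given as lists of terms with binary coefficients and exponents. Let a row $q_0$, a set $F$ of columns, and $n,c\in\mathbb N$ be given. Let $S\subseteq\{0,\dots,c\}^d$ be a set whose membership can be decided in polynomial time from the input. Then*

$$X=\sum_{k\in S}[z^k]f,\qquad\text{where}\quad f=\sum_{q\in F}(T^n)_{q_0,q},$$

*is modular.*

*Proof.* Compute $W\ge1$ bounding every exponent in $T$ and the sum of all coefficients in $T$. Put $B=nW+c+1$. Then $0\le X\le f(1,\dots,1)\le W^n<2^B$, and $f$ has degree at most $nW$ in each variable.

Let $p>B$ be prime. The sum $\sum_{a\in\mathbb F_p^\times}a^r$ equals $-1$ if $r=0$, and $0$ if $0<|r|<p-1$. If $z^e$ occurs in $f$ and $k\in S$, then $|e_i-k_i|<p-1$ for all $i$. Hence

$$X\equiv(-1)^d\sum_{k\in S}\ \sum_{a\in(\mathbb F_p^\times)^d}a^{-k}f(a)\pmod p .$$

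Each term is computable in polynomial time, by repeated squaring of the matrix $T(a)$ over $\mathbb F_p$. So $X\bmod p$ is easy by summation. ∎

### Automata

Let $\mathcal A$ have initial state $q_0$ and final states $F$. Let $T_{q,q'}$ be the sum of $z_i$ over the letters $i$ that lead from $q$ to $q'$, and put $n=v_1+\dots+v_d$. Every accepted word has exactly one accepting run, so

$$N(\mathcal A,v)=[z^v]\sum_{q\in F}(T^n)_{q_0,q}. \tag{1}$$

This number is modular by Lemma 3, with $c=n$ and $S=\{v\}$.

For **BitParikh**, apply Proposition 2(a) with divisor $2^j$. For **PosParikh**, apply Proposition 2(b) to $N(\mathcal A,v)-N(\mathcal A',v)-1$.

### Cost chains

Delete the states unreachable from $q_0$. The target is then reached almost surely from every state.

Call an edge *silent* if it has cost $0$ and does not end in $t$. Cut a run into *rounds* by cutting after each non-silent edge. Let $Z$ be the matrix of probabilities of the silent edges. Let $V_{q,q'}$ be the sum of $\Pr(e)\,z^{\mathrm{cost}(e)}$ over the non-silent edges $e$ from $q$ to $q'$, where $z$ is a single variable.

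Since $t$ is reached almost surely, $Z^r\to0$. Thus

$$G=\sum_{r\ge0}Z^rV=(I-Z)^{-1}V$$

is well defined and computable in polynomial time. The coefficient $[z^k]G_{q,q'}$ is the probability that a round starting in $q$ costs $k$ and ends in $q'$. So $[z^k](G^n)_{q_0,t}$ is the probability that the first $n$ rounds cost $k$ in total and end in $t$.

Let $c$ be the largest constant in $\varphi$, and put $n=c+1$. A round that does not end in $t$ costs at least $1$. A run of total cost at most $c$ is therefore in $t$ after $n$ rounds, and it pays nothing afterwards. Hence

$$\Pr(K=k)=[z^k](G^n)_{q_0,t}\qquad(0\le k\le c).$$

Let $D$ be twice the product of the denominators in $G$. Then $D\ge 2$, and $T=DG$ is a matrix over $\mathbb N[z]$. The formula $\varphi$ has the same truth value at all $k>c$, so

$$
D^n\pi=\begin{cases}
\displaystyle\sum_{k\le c,\ k\models\varphi}[z^k](T^n)_{q_0,t}&\text{if }c+1\not\models\varphi,\\[3ex]
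\displaystyle D^n-\sum_{k\le c,\ k\not\models\varphi}[z^k](T^n)_{q_0,t}&\text{if }c+1\models\varphi.
\end{cases}
$$

By Lemma 3, $X=D^n\pi$ is a modular integer in both cases.

For **BitCost**, apply Proposition 2(a) to $2^jX$ with divisor $D^n$. For **Cost**, write $\tau=a/b$ with $b>0$ and apply Proposition 2(b) to $bX-aD^n$. ∎

## 4. From residues to bits

It remains to prove Proposition 2. We need two more closure rules for easy numbers.

**Lemma 4** (products). *Let $m\ge2$, $L$ and $a_i$ $(1\le i\le L)$ be easy integers. Suppose that $m$ is prime or that every $a_i$ is coprime to $m$. Then $\prod_i a_i\bmod m$ is easy.*

*Proof.* If $m$ divides some $a_i$, the answer is $0$. Otherwise every $a_i$ is a unit modulo $m$.

The group of units is generated by $\ell=\lceil\log_2m\rceil$ elements, because adjoining a new element to a subgroup at least doubles its size. Search for the first tuple of units $(g_1,\dots,g_\ell)$ such that every unit equals $g_1^{e_1}\cdots g_\ell^{e_\ell}$ for some exponents $0\le e_j<m$. For each $i$, search for the first such exponent tuple $(e_{i1},\dots,e_{i\ell})$ representing $a_i$. The sums $E_j=\sum_ie_{ij}$ are easy, and

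$$\prod_ia_i\equiv g_1^{E_1}\cdots g_\ell^{E_\ell}\pmod m .\qquad∎$$

**Lemma 5** (sums of fractions). *Let $L\ge1$, $a_i$ and $b_i\ge1$ $(1\le i\le L)$ be easy integers, and put $\sigma=\sum_ia_i/b_i$. Then $\lfloor\sigma\rfloor$ is easy.*

*Proof.* It suffices to compute the sign of such a sum, since we can then append a term $-h/1$ and do a binary search on $h$.

For $k\ge0$ put $s_k=\sum_i\lfloor2^ka_i/b_i\rfloor$. Then

$$s_k\le2^k\sigma<s_k+L,\qquad 0\le s_{k+1}-2s_k\le L. \tag{2}$$

Call $k$ *decisive* if $|s_k|\ge L$. By (2), $\sigma$ then has the same sign as $s_k$. If $\sigma\ne0$, then $|\sigma|\ge1/\prod_ib_i\ge2^{-\sum_ib_i}$. In that case the easy number $\kappa=L+\sum_ib_i$ is decisive, because $|2^\kappa\sigma|\ge2^L\ge2L$.

Put $C=|s_0|+3L$, which is easy, and let $r_k\in[-C,C)$ be the residue of $s_k$ modulo $2C$. This residue is easy by summation: to find $\lfloor2^ka_i/b_i\rfloor$ modulo $2C$, we need only $2^ka_i$ modulo $2Cb_i$.

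If $k=0$, or if $k-1$ is not decisive, then $|s_k|<C$ by (2), so $r_k=s_k$. The two sequences therefore agree up to and including the first decisive index.

Now search for the first $k\le\kappa$ with $|r_k|\ge L$. If there is none, then $\sigma=0$. Otherwise $\sigma$ has the sign of $r_k$. ∎

### Proof of Proposition 2

Let $B$ be a bound for $X$ as in the definition of a modular integer. Part (b) follows from (a): we have $0<X+2^B<2^{B+1}$, so $X\ge0$ exactly when $\lfloor(X+2^B)/2^B\rfloor$ is odd.

For (a), we replace each factor of $\frac12\cdot\frac1D\cdots\frac1D$ by a very close fraction whose denominator is a product of fresh primes. The resulting denominator is squarefree, so we can split into partial fractions and use Lemma 5.

**The primes.** Increase $B$ so that $B\ge D$ and $B\ge n+1$. The $i$-th prime above $B$ is easy: it is $O((B+i)^2)$, and it is the first $x$ for which the interval $(B,x]$ contains $i$ primes.

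Split the first $3B(n+1)$ primes above $B$ into consecutive blocks of $3B$ primes, and let $M_0,\dots,M_n$ be the products of the blocks. Put $D_0=2$ and $D_1=\dots=D_n=D$, and define

$$A_k=\lceil M_k/D_k\rceil,\qquad A=\prod_{k=0}^nA_k,\qquad M=\prod_{k=0}^nM_k .$$

We will compute only residues of these long numbers.

**The approximation.** Since $M_k\ge2^{3B}$ and $D_k\le B$, we have $1\le D_kA_k/M_k\le1+B2^{-3B}$. Multiply these $n+1\le B$ inequalities. Using $e^x\le1+2x$ on $[0,1]$ and $2B^2\le4^B$, we get

$$1\le\frac{2D^nA}{M}\le\exp(B^22^{-3B})\le1+2^{-B}.$$

As $0\le X<2^B$, it follows that

$$\frac X{D^n}\le\frac{2XA}M<\frac{X+1}{D^n}.$$

No integer lies strictly between the two outer terms, so

$$\lfloor X/D^n\rfloor=\lfloor2XA/M\rfloor. \tag{3}$$

**Partial fractions.** For each prime $p\mid M$, let

$$u_p=XA\,(M/p)^{-1}\bmod p .$$

The integer $XA-\sum_{p\mid M}u_pM/p$ is divisible by every prime factor of $M$, and hence by $M$. So $2XA/M$ and $\sum_{p\mid M}2u_p/p$ differ by an even integer. With (3), this gives

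$$\Big\lfloor\frac X{D^n}\Big\rfloor\equiv\Big\lfloor\sum_{p\mid M}\frac{2u_p}p\Big\rfloor\pmod2 .$$

By Lemma 5, it remains only to check that $u_p$ is easy.

**The numerators.** All our primes exceed $B$, so they are coprime to every $D_k$, and $X\bmod p$ is easy by hypothesis. By Lemma 4, the three residues

$$(M/p)\bmod p,\qquad M_k\bmod p,\qquad \rho_k=(-M_k)\bmod D_k$$

are easy. Since $A_k=(M_k+\rho_k)/D_k$ and $D_k$ is invertible modulo $p$, the residue $A_k\bmod p$ is easy. By Lemma 4 again, so is $A\bmod p$. Hence $u_p$ is easy. ∎

This completes the proof of Theorem 1.

## 5. Two by-products

**Corollary 6.** *BitParikh reduces to BitSLP in polynomial time, by a many-one reduction.*

*Proof.* Let $f=\sum_{q\in F}(T^n)_{q_0,q}$ be the polynomial in (1), and put $\lambda=dn+1$. The coefficients of $f$ lie between $0$ and $d^n<2^\lambda$, and $f$ has degree at most $n$ in each variable. Make the Kronecker substitution

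$$z_i=2^{\lambda(n+1)^{i-1}} .$$

The coefficients of $f$ then occupy distinct base-$2^\lambda$ digits of the resulting integer $Y$. Repeated squaring, first of $2$ and then of the matrix, gives an arithmetic circuit for $Y$ in polynomial time.

For $j<\lambda$, bit $j$ of $N(\mathcal A,v)$ is bit $j+\lambda\sum_iv_i(n+1)^{i-1}$ of $Y$. For $j\ge\lambda$ it is $0$, and we output a fixed negative instance. ∎

**Vector costs.** The proof of Theorem 1 also covers costs in $\mathbb N^d$, with $d$ part of the input. It handles the events $K\in S$ and $K\notin S$ for any polynomial-time decidable $S\subseteq\{0,\dots,c\}^d$. Use $d$ variables in $V$ and take $n=dc+1$ rounds. This many rounds suffice because a round that does not end in $t$ increases the sum of the coordinates by at least $1$.
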